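\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]

\newcommand{\adag}{{a^\dag}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Op}{{\Omega'}}

\begin{document}

\begin{frontmatter}
\title{Boson operator ordering identities for arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maier expanded the powers of a boson string $\Omega$ in powers, and in twisted
powers, of a second string $\Omega'$, assuming that each string has one
annihilator. Here both expansions are extended to arbitrary strings, with $s$
and $t$ annihilators. In the Stirling-type expansion, the powers of $\Omega'$
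must be accompanied by fixed prefactors. It is shown that $t$ prefactors
suffice, and their least number is determined for every pair of strings.
None is needed exactly when $t=1$ or $\Omega$ is a polynomial in $\Omega'$.
If $t\ge2$ and the strings do not commute, at most one positive power of
$\Omega$ can be expanded without them. The Eulerian-type expansion of
$\Omega^n$ exists exactly when $s\le t$. It has $tn+1$ terms, and this number
is optimal for twists chosen independently of $\Omega$. Formulas are given
for the coefficients of both kinds, and a conjecture of Maier on Hsu--Shiue
numbers is proved.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Weyl--Heisenberg algebra $W_\CC$ is generated by boson operators $\adag,a$
subject to $[a,\adag]=1$. These may be identified with $x$ and
$D={\rm d}/{\rm d}x$, and adjoining all complex powers of $x$ gives a larger
algebra $\tilde W_\CC$. A \emph{word} is a product of $D$'s and powers of $x$.
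It is a \emph{boson word} if it is a product of $\adag$'s and $a$'s. Its
\emph{order} is the number of $D$'s, and its \emph{excess} is the total
exponent of $x$ minus the order. Throughout, $\Omega$ is a word of order
$s\ge1$ and excess $e$, and $\Op$ is a word of order $t\ge1$ and excess~$f$.

The normal ordering of $(\adag a)^n$ by Stirling numbers \cite{Katriel} is the
prototype of a large class of ordering identities \cite{MS}. Maier
\cite[Theorems 6.4 and 6.5]{Maier} viewed it as an expansion in powers of the
word $a$, and proved that when $s=t=1$,
\begin{equation}\label{eq:pure}
 x^{-en}\Omega^n=\sum_k c_{n,k}\,x^{-fk}\Op^k,
\end{equation}
where the $c_{n,k}$ are generalized Stirling numbers of Hsu and Shiue
\cite{HS}. The sequel \cite{Maier2} also treats words with one annihilator.
Words of higher order have been normally ordered \cite{Mendez,Varvak}, and
suitable ones have been expanded in powers of $xD$ \cite{Eu}; in these
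expansions $t=1$. The question of when two boson words are equal was settled
in \cite{GRWY}.

This paper removes the restriction on both $s$ and $t$. The basic identity
(Theorem~\ref{thm:stirling}) is
\begin{equation}\label{eq:introS}
 \Omega^n=\sum_{j=0}^{t-1}\sum_{k\ge0}S_{sn,\,tk+j}\;x^{*}\,\Sigma_j\,\Op^k .
\end{equation}
Here $\Sigma_j$ is the shortest right factor of $\Op$ having order $j$, the
coefficients are explicit, and $x^*$ denotes the power of $x$ that gives the
term the same excess as the left-hand side. For example, if
$\Op=\adag^2a\adag a$ and $n\ge1$, then
\begin{equation}\label{eq:sample}
\begin{aligned}
 (\adag^2a)^n={}&\sum_{k=1}^{\lfloor n/2\rfloor}
   \binom{n-k-1}{k-1}\frac{(n-k)!}{k!}\,\adag^{(n-k)}\,\Op^k\\
 &+\sum_{k=0}^{\lfloor (n-1)/2\rfloor}
   \binom{n-k-1}{k}\frac{(n-k-1)!}{k!}\,\adag^{(n-k+1)}\,a\,\Op^k .
\end{aligned}
\end{equation}

Identity (\ref{eq:introS}) comes from Newton interpolation. The main work is
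to decide whether its $t$ prefactors are needed. Let $\rho(\Omega,\Op)$ be the
least number of homogeneous operators $A_i$, independent of $n$ and $k$, such
that every $\Omega^n$ is a linear combination of terms $x^*A_i\Op^k$.
With $g=\gcd(s,t)$, Theorem~\ref{thm:rank} says that when $(e,f)\ne(0,0)$,
\begin{equation}\label{eq:introrho}
 \rho(\Omega,\Op)=\min\{\,t,\ (d+1)t/g\,\}.
\end{equation}
Here $d$ is the degree of a nonzero polynomial $R$ satisfying
\begin{equation}\label{eq:intertwine}
 R(xD)\,\Omega^{t/g}=\Op^{s/g}\,R(xD),
\end{equation}
and $d=\infty$ if there is none. When $e=f=0$, the number $\rho$ is the degree
of a field extension. If $et\ne fs$, the number $t$ cannot be lowered even by
allowing fixed factors on both sides of $\Op^k$ (Theorem~\ref{thm:twosided}).

The range of validity of the original form (\ref{eq:pure}) is also determined.
It holds for all $n$ if and only if $t=1$ or $\Omega$ is a polynomial in $\Op$
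(Corollary~\ref{cor:pure}). If $t\ge2$ and the words do not commute, it holds
for at most one $n\ge1$ (Theorem~\ref{thm:rigid}).

\smallskip
Maier's second kind of identity \cite[Theorems 8.1 and 8.2]{Maier} expresses
$\Omega^n$ through $n+1$ \emph{twistings} $x^*\Op^nx^q$, again when $s=t=1$.
For arbitrary words such an expansion exists if and only if $s\le t$, and then
\begin{equation}\label{eq:introE}
 \Omega^n=\sum_{k=0}^{tn}C_k\;x^*\,\Op^n\,x^{q_k}
\end{equation}
for any distinct twists $q_0,\dots,q_{tn}$ (Theorem~\ref{thm:euler}). For
equally spaced twists, the $C_k$ come from a quotient of two generalized
Eulerian polynomials. A small example is
\begin{equation}\label{eq:sampleE}
 4\,\adag^3a^2=7\,\adag^2(a\adag a)-4\,\adag(a\adag a)\adag+(a\adag a)\adag^2 .
\end{equation}
For every boson word $\Op$, the number $tn+1$ is optimal if the twists are
fixed in advance. If real twists may be adapted to $\Omega$, the worst case
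needs exactly $tn$ of them (Theorem~\ref{thm:eulersharp}).

\smallskip
Several of the tools are classical. The representation of a word by a
polynomial in $xD$ is standard; see \cite{GRWY,Varvak}. The numbers in
(\ref{eq:introS}) connect two Newton bases, and have been studied as such
\cite{GP,Kustner}. The case $R=1$ of (\ref{eq:intertwine}) belongs to the
theory of centralizers of homogeneous elements \cite{Bavula}. The counting of
twistings is reduced to Sylvester's theory of sums of powers of linear forms,
for which see \cite{Reznick}.

Sections \ref{sec:notation} and \ref{sec:algebra} fix notation and translate
operator identities into polynomial ones. Section~\ref{sec:numbers} introduces
the two families of coefficients. Section~\ref{sec:Sformulas} contains
formulas and growth estimates for the Stirling family, including a proof of
\cite[Conjecture 5.3]{Maier}. The Stirling-type identities and their
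optimality are treated in Section~\ref{sec:Sids}. Sections \ref{sec:Eformulas}
and \ref{sec:Eids} deal with the Eulerian type.

\section{Notation and conventions}\label{sec:notation}

The set $\NN$ contains $0$. Rising and falling factorials are written
$z^{\overline m}$ and $z^{\underline m}$, and $[u^p]$ extracts the coefficient
of $u^p$. Also, $\partial={\rm d}/{\rm d}z$ and $\Delta_hY(z)=Y(z+h)-Y(z)$.
For a monic polynomial $Y=\prod_i(z+y_i)$, put $\pi_r(Y)=\sum_iy_i^r$.
Rational functions of $z$ are expanded in descending powers of $z$, and
$O(z^{-p})$ refers to such formal expansions. Linear combinations of operators
or of polynomials are finite.

\section{The Weyl--Heisenberg algebra}\label{sec:algebra}

Let $\theta=xD$. Then $\tilde W_\CC=\bigoplus_{c\in\CC}x^c\,\CC[\theta]$, with
product
\begin{equation}\label{eq:product}
 x^bY(\theta)\cdot x^cZ(\theta)=x^{b+c}\,Y(\theta+c)Z(\theta).
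\end{equation}
A nonzero element $x^cY(\theta)$ is \emph{homogeneous}, with excess $c$,
\emph{symbol} $Y$, and order $\deg Y$. The direct sum decomposition has the
following consequence, which is used throughout. \emph{A homogeneous element
is a linear combination of terms $x^cZ$, with $c\in\CC$ and $Z$ in a given
family of homogeneous elements, if and only if its symbol is a linear
combination of the symbols of that family.}

\begin{lemma}\label{lem:symbol}
The symbol of a word of order $s$ is $\prod_{i=1}^s(z+\alpha_i)$, where
$\alpha_i$ is the excess of the part of the word lying to the right of its
$i$th $D$, the $D$'s being counted from the right.
\end{lemma}
\begin{proof}
Left multiplication by a power of $x$ does not change a symbol. As
$D=x^{-1}\theta$, eq.~(\ref{eq:product}) shows that left multiplication by $D$
multiplies the symbol of an element of excess $c$ by $z+c$.
\end{proof}

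Let $P=\prod_{i=1}^s(z+\alpha_i)$ and $Q=\prod_{i=1}^t(z+\beta_i)$ be the
symbols of $\Omega$ and $\Op$, indexed as in the lemma. Extend the indices to
$\ZZ$ by $\alpha_{i+s}=\alpha_i+e$ and $\beta_{i+t}=\beta_i+f$. Then
$\Omega^n$ and $\Op^k$ have symbols
\[
 P_n=\prod_{j=0}^{n-1}P(z+je)=\prod_{i=1}^{sn}(z+\alpha_i),\qquad
 Q_k=\prod_{j=0}^{k-1}Q(z+jf)=\prod_{i=1}^{tk}(z+\beta_i).
\]

With $g=\gcd(s,t)$, the words
\[
 \Xi=\Omega^{t/g}=x^{\varepsilon}U(\theta),\qquad
 \Xi'=\Op^{s/g}=x^{\varepsilon'}V(\theta)
\]
have the same order $\ell=st/g$. Their excesses $\varepsilon,\varepsilon'$
agree if and only if $et=fs$. The symbols of their $i$th powers are denoted by
$U_i,V_i$.

\begin{lemma}\label{lem:R}
Suppose $et=fs\ne0$. There is a unique formal series
$R=z^\gamma(1+O(z^{-1}))$, with $\gamma\in\CC$, such that
$R(z+\varepsilon)U(z)=R(z)V(z)$. It satisfies
\begin{equation}\label{eq:R}
 \gamma=\frac{\pi_1(V)-\pi_1(U)}{\varepsilon},\qquad
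 \frac{V_i(z)}{U_i(z)}=\frac{R(z+i\varepsilon)}{R(z)}\quad(i\in\NN).
\end{equation}
Equation {\rm(\ref{eq:intertwine})} has a nonzero polynomial solution if and
only if this series is a polynomial, and the solutions are then its scalar
multiples.
\end{lemma}
\begin{proof}
Write $\log R=\gamma\log z+\sum_{p\ge1}h_pz^{-p}$. The equation is
$\Delta_\varepsilon\log R=\log(V/U)$, and its right side lies in
$z^{-1}\CC[[z^{-1}]]$. Since
$\Delta_\varepsilon\log z=\varepsilon z^{-1}+\cdots$ and
$\Delta_\varepsilon z^{-p}=-p\varepsilon z^{-p-1}+\cdots$, it determines
$\gamma,h_1,h_2,\dots$ in succession. The second formula in (\ref{eq:R})
follows by telescoping. By (\ref{eq:product}), the functional equation is
(\ref{eq:intertwine}) written in symbols.
\end{proof}

Thus the only possible finite value of $d$ in (\ref{eq:introrho}) is $\gamma$,
and whether it occurs is decided by a finite linear system.

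\section{Generalized Stirling and Eulerian numbers}\label{sec:numbers}

The polynomials $\Pi_m=\prod_{i=1}^m(z+\beta_i)$, $m\in\NN$, form a basis of
$\CC[z]$. Let $L_m(Y)$ be the coefficient of $\Pi_m$ in $Y$, and define
Stirling-type numbers by
\begin{equation}\label{eq:Sdef}
 \prod_{i=1}^N(z+\alpha_i)=\sum_{m=0}^NS_{N,m}\,\Pi_m(z),
\end{equation}
with $S_{N,m}=0$ unless $0\le m\le N$. When $s=t=1$, these are the Hsu--Shiue
numbers $S_{N,m}(-e,-f;\alpha_1-\beta_1)$ of \cite{Maier}. The next facts are
standard (cf.\ \cite{GP,Kustner}).

\begin{proposition}\label{prop:S}
One has $S_{0,0}=1$ and
\begin{gather}
 S_{N+1,m}=S_{N,m-1}+(\alpha_{N+1}-\beta_{m+1})S_{N,m},\label{eq:Srec}\\
 S_{N,m}=\sum_{1\le i_1<\dots<i_{N-m}\le N}\ \prod_{l=1}^{N-m}
   (\alpha_{i_l}-\beta_{i_l-l+1}).\label{eq:Ssum}
\end{gather}
For every polynomial $Y$,
\begin{equation}\label{eq:residue}
 L_m(Y)=[z^{-1}]\,Y/\Pi_{m+1}.
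\end{equation}
\end{proposition}
\begin{proof}
The identity $(z+\alpha)\Pi_m=\Pi_{m+1}+(\alpha-\beta_{m+1})\Pi_m$ gives
(\ref{eq:Srec}). Iterating gives (\ref{eq:Ssum}), the $i_l$ being the steps at
which the second term is chosen. Finally, $\Pi_l/\Pi_{m+1}$ is a polynomial if
$l>m$, is $z^{-1}+O(z^{-2})$ if $l=m$, and is $O(z^{-2})$ if $l<m$.
\end{proof}

The Eulerian-type numbers refer to a basis of translates.

\begin{lemma}\label{lem:translates}
Let $\deg Z=N$, and let $q_0,\dots,q_m$ be distinct, with $m\le N$. The span
of the $Z(z+q_k)$ has a basis whose degrees are $N,N-1,\dots,N-m$.
\end{lemma}
\begin{proof}
For $0\le j\le m$, solve the Vandermonde system
$\sum_kc_kq_k^l=\delta_{j,l}$, $0\le l\le m$. By Taylor's formula,
$\sum_kc_kZ(z+q_k)$ is $Z^{(j)}/j!$ plus a combination of derivatives of order
greater than $m$.
\end{proof}

Let $Z$ be monic of degree $N$, let $\deg Y\le N$, and let $q_0,\dots,q_N$ be
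distinct. By the lemma there are unique numbers $C_k=C_k(Y,Z)$ such that
\begin{equation}\label{eq:Cdef}
 Y(z)=\sum_{k=0}^NC_k\,Z(z+q_k).
\end{equation}
Worpitzky's identity is a special case. For $Y=\sum_{j=0}^Ny_jz^{N-j}$, put
$\phi_Y(u)=\sum_jy_ju^j/N^{\underline j}$, so that $Y=\phi_Y(\partial)z^N$.
As $\phi_Z(0)=1$, one can define a linear functional $\mu$ on polynomials in
$q$ of degree at most $N$ by
\[
 \mu(q^j)=j!\,[u^j]\,\phi_Y(u)/\phi_Z(u).
\]

\begin{proposition}\label{prop:C}
The coefficients in {\rm(\ref{eq:Cdef})} are
\begin{equation}\label{eq:Cform}
 C_k=\mu\Bigl(\prod_{l\ne k}\frac{q-q_l}{q_k-q_l}\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Translation by $q$ multiplies $\phi_Z$ by $\exp(qu)$ modulo $u^{N+1}$. So
(\ref{eq:Cdef}) says that $\sum_kC_kF(q_k)=\mu(F)$ whenever $\deg F\le N$.
Take $F$ to be a Lagrange basis polynomial.
\end{proof}

\section{Stirling-number formulas and growth}\label{sec:Sformulas}

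The following lemma underlies the lower bound for the number of prefactors.
It says that when $et\ne fs$, the top Newton coefficients of $\Omega^n$ grow
faster than those of any family $A\Op^kB$.

\begin{lemma}\label{lem:growth}
Let $p\in\NN$.
\begin{itemize}
\item[\rm(i)] Let $A,B$ be homogeneous, with monic symbols and with orders
summing to $\nu$. Let $Y_k$ be the symbol of $A\Op^kB$. There is a polynomial
$G_p$ of degree at most $p$ such that $L_{tk+\nu-p}(Y_k)=G_p(k)$ for all
$k\in\NN$ with $tk+\nu\ge p$.
\item[\rm(ii)] Let $n$ range over one residue class modulo $t$, and put
$\kappa=s(et-fs)/(2t)$. There is a polynomial
$H_p(n)=\kappa^pn^{2p}/p!+(\text{terms of degree}<2p)$ such that
$S_{sn,sn-p}=H_p(n)$ whenever $sn\ge p$.
\end{itemize}
\end{lemma}
\begin{proof}
If $Y$ is monic of degree $N\ge p$, then (\ref{eq:residue}) with $u=1/z$ gives
\begin{equation}\label{eq:exp}
 L_{N-p}(Y)=[u^p]\exp\sum_{r\ge1}\frac{(-1)^{r-1}}r\,\delta_ru^r,
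 \qquad \delta_r=\pi_r(Y)-\pi_r(\Pi_{N-p+1}).
\end{equation}
This is a combination of products $\delta_{r_1}\delta_{r_2}\cdots$ with
$r_1+r_2+\dots=p$, in which $\delta_1^p$ has coefficient $1/p!$. Note that
\[
 \pi_r(\Pi_{tk})=\sum_{j=0}^{k-1}\sum_{i=1}^t(\beta_i+jf)^r
\]
is a polynomial in $k$ of degree at most $r+1$. For a fixed integer $c$, the
difference $\pi_r(\Pi_{tk+c})-\pi_r(\Pi_{tk})$ is a signed sum of $|c|$ terms
$(\beta_i+kf)^r$, so it is a polynomial of degree at most $r$.

In (i), let $b$ be the excess of $B$. By (\ref{eq:product}), $Y_k$ is
$Q_k(z+b)$ times $\nu$ factors $z+y$, each $y$ being affine in $k$. The
difference $(\beta_i+b+jf)^r-(\beta_i+jf)^r$ has degree at most $r-1$ in $j$.
Hence $\delta_r$ has degree at most $r$ in $k$, and (i) follows.

In (ii), write $sn=tk+c$ with $c$ fixed. Then $\delta_r$ has degree at most
$r+1$ in $n$, and the coefficient of $n^2$ in $\delta_1$ is
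$se/2-tf(s/t)^2/2=\kappa$. Every product other than $\delta_1^p$ has fewer
than $p$ factors, and so has degree less than $2p$.
\end{proof}

Closed forms are available for particular words. The following one yields
(\ref{eq:sample}).

\begin{proposition}\label{prop:closed}
Let $\Omega=\adag^2a$ and $\Op=\adag^2a\adag a$. For $n\ge1$ one has
$S_{n,0}=0$ and, with $k=\lfloor m/2\rfloor$,
\[
 S_{n,m}=\binom{n-k-1}{m-k-1}(k+1)^{\overline{n-m}},\qquad 1\le m\le n.
\]
\end{proposition}
\begin{proof}
Here $P_n=z^{\overline n}$ and $\Pi_{m+1}=z^{\overline{k+1}}z^{\overline{m-k}}$,
and $S_{n,0}=P_n(0)=0$. For $m\ge1$, eq.~(\ref{eq:residue}) shows that
$S_{n,m}$ is the coefficient of $z^{\overline{m-k-1}}$ when
$(z+k+1)^{\overline{n-k-1}}$ is expanded in rising factorials of $z$.
Vandermonde's identity gives its value.
\end{proof}

The next formula is \cite[Conjecture 5.3]{Maier}; it is not used later. It
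concerns the rescaled Hsu--Shiue numbers defined by
$(2z+r)^{\overline n}=\sum_k\hat S_{n,k}(-1,2;r)\binom zk$. The proof uses a
device familiar from the Veronese construction for power series \cite{BW}.

\begin{proposition}
For all $r\in\ZZ$ and $0\le k\le n$,
\[
 \hat S_{n,k}(-1,2;r)=n!\sum_{j=\lfloor(2-r)/2\rfloor}^{\lfloor(n+2-r)/2\rfloor}
 \binom{n-j}{n-k}\binom{n+1}{2j+r-1}.
\]
\end{proposition}
\begin{proof}
The stated range of $j$ is that in which $0\le2j+r-1\le n+1$. For large
integers $z$,
\[
 \frac{(2z+r)^{\overline n}}{n!}
 =[u^{2z+r-1}]\frac{(1+u)^{n+1}}{(1-u^2)^{n+1}}
 =\sum_j\binom{n+1}{2j+r-1}\binom{z+n-j}{n}.
\]
The two ends are therefore equal as polynomials. Now substitute
$\binom{z+n-j}n=\sum_k\binom{n-j}{n-k}\binom zk$, which holds for either sign
of $n-j$.
\end{proof}

\section{Ordering identities (generalized Stirling kind)}\label{sec:Sids}

Put $\Sigma_0=1$. For $1\le j<t$, let $\Sigma_j$ be the right factor of $\Op$
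that begins with its $j$th $D$ from the right. Let $f_j$ be the excess of
$\Sigma_j$.

\begin{theorem}\label{thm:stirling}
For all words $\Omega,\Op$ and all $n\in\NN$,
\begin{equation}\label{eq:mainS}
 x^{-en}\Omega^n=\sum_{j=0}^{t-1}\sum_{k\ge0}
 S_{sn,\,tk+j}\;x^{-f_j-fk}\,\Sigma_j\,\Op^k .
\end{equation}
Also, for any distinct $q_1,\dots,q_t\in\CC$, there are unique constants with
\begin{equation}\label{eq:twistS}
 x^{-en}\Omega^n=c_0+\sum_{j=1}^{t}\sum_{k=1}^{\lceil sn/t\rceil}
 c_{j,k}\;x^{-q_j-fk}\,\Op^k\,x^{q_j}.
\end{equation}
For boson words, the coefficients in {\rm(\ref{eq:mainS})} are integers, and
both expansions (the second with $q_j=j-1$) become identities in $W_\CC$ on
left multiplication by a sufficiently high power of $\adag$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:symbol}, $\Sigma_j\Op^k$ has symbol $\Pi_{tk+j}$. So
(\ref{eq:mainS}) is (\ref{eq:Sdef}) with $N=sn$ and $z=\theta$. For boson
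words all $\alpha_i,\beta_i$ are integers, and integrality follows from
(\ref{eq:Ssum}).

The symbol of $\Op^kx^q$ is $Q_k(z+q)$. By Lemma~\ref{lem:translates}, for
each $k\ge1$ the span of the $t$ polynomials $Q_k(z+q_j)$ has a basis of
degrees $tk,\dots,tk-t+1$. Hence all these translates, together with $1$, form
a basis of $\CC[z]$. This gives (\ref{eq:twistS}). For boson words, a negative
power of $x$ can occur only at the left end of a term.
\end{proof}

\begin{remark}\label{rem:bar}
When $s=t=1$, (\ref{eq:mainS}) is the first of the four identities of
\cite[Theorem 6.4]{Maier}. In the other three, a compensating power of $x$
stands on the right. The word $\bar\Omega=x^{-e}\Omega x^{-e}$ has excess $-e$
and satisfies $\Omega^nx^{-en}=x^{en}\bar\Omega^n$. So replacing one or both
words by their barred versions extends every result of this section to those
three forms.
\end{remark}

The next theorem shows that both expansions use the fewest possible families
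of terms when $et\ne fs$. No bound is placed on the powers $k$ that may occur.

\begin{theorem}\label{thm:twosided}
Suppose $t\ge2$ and $et\ne fs$. Let $A_i,B_i$, $1\le i\le t-1$, be any
homogeneous elements of $\tilde W_\CC$. Then only finitely many powers
$\Omega^n$ are linear combinations of the operators $x^cA_i\Op^kB_i$, with
$c\in\CC$ and $k\in\NN$.
\end{theorem}
\begin{proof}
We construct linear functionals of slow growth that annihilate the symbols
$Y_{i,k}$ of the $A_i\Op^kB_i$, and show that they cannot annihilate
infinitely many $P_n$. We may take the symbols of $A_i,B_i$ to be monic. Write
$\deg Y_{i,k}=tk+\nu_i$, and let $\nu=\max_i\nu_i$.

\emph{Step 1: a Noetherian ring.} Let $\mathcal R$ be the ring of formal
series
\[
 \sum_{m\ge0}b_m(K)\sigma^m,\qquad b_m\in\CC[K],\quad\deg b_m\le tm,
\]
with multiplication given by $\sigma\,b(K)=b(K+1)\,\sigma$. The leading
exponent of a nonzero series is $(m,\deg b_m)$, for the least $m$ with
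$b_m\ne0$. Leading exponents add under multiplication. They form the monoid
$\{(m,l)\in\NN^2:l\le tm\}$, which is generated by $(1,0),\dots,(1,t)$.

The leading exponents of a left ideal form an ideal of this monoid, which is
finitely generated by Dickson's lemma. Choose series in the left ideal that
realize the generators. They generate it: each cancellation of a leading term
either raises $m$, or keeps $m$ and lowers $l$, so repeated cancellation
converges $\sigma$-adically. Thus $\mathcal R$ is left Noetherian. It follows
that no homomorphism of left modules $\mathcal R^t\to\mathcal R^{t-1}$ is
injective, since iterating one would embed an infinite direct sum of copies of
$\mathcal R$ in $\mathcal R^{t-1}$.

\emph{Step 2: the functionals.} Let $0\le j<t$ and $m\in\NN$. As a function of
$K\in\NN$, the number $L_{tK+\nu+j}(Y_{i,K+m})$ is a polynomial of degree at
most $tm$. Indeed, put $p=tm+\nu_i-\nu-j\le tm$. The number vanishes if $p<0$,
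and Lemma~\ref{lem:growth}(i) applies otherwise. Hence
\[
 \Gamma_{j,i}=\sum_{m\ge0}L_{tK+\nu+j}(Y_{i,K+m})\,\sigma^m
\]
lies in $\mathcal R$. By Step 1 there are elements
$b_j=\sum_mb_{j,m}\sigma^m$ of $\mathcal R$, not all zero, such that
$\sum_{j=0}^{t-1}b_j\Gamma_{j,i}=0$ for every $i$. Put
$\lambda_{tm+j}=b_{j,m}$, so that $\deg\lambda_p\le p$, and define
\[
 \Lambda_K=\sum_{p\ge0}\lambda_p(K)\,L_{tK+\nu+p},\qquad K\in\NN.
\]
This sum is finite on each polynomial. If $k<K$, then $\Lambda_K(Y_{i,k})=0$
for reasons of degree. If $k=K+m$ with $m\ge0$, then
\[
 \Lambda_K(Y_{i,k})
 =\sum_{j=0}^{t-1}\sum_{m'=0}^m b_{j,m'}(K)\,L_{t(K+m')+\nu+j}(Y_{i,K+m})
 =[\sigma^m]\sum_jb_j\Gamma_{j,i}=0 .
\]

\emph{Step 3: comparison of growth.} Suppose infinitely many $P_n$ lie in the
span of the $Y_{i,k}$. Restrict $n$ to a residue class modulo $t$ containing
infinitely many of these values. Fix $M\in\NN$ with $M\equiv sn-\nu\pmod t$,
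and take $K=(sn-\nu-M)/t$. By Lemma~\ref{lem:growth}(ii), the equation
$\Lambda_K(P_n)=0$ reads
\begin{equation}\label{eq:vanish}
 \sum_{p=0}^M\lambda_p\Bigl(\frac{sn-\nu-M}t\Bigr)H_{M-p}(n)=0 .
\end{equation}
It holds for infinitely many $n$, and so is a polynomial identity in $n$.

For nonzero $\lambda_p$ one has $\deg\lambda_p-2p\le-p$. Hence this quantity
attains its maximum $\omega$ on a finite nonempty set $I$ of indices. Let
$l_p\ne0$ be the leading coefficient of $\lambda_p(sn/t)$, for $p\in I$. If
$M\ge\max I$, the coefficient of $n^{\omega+2M}$ in (\ref{eq:vanish}) is
$\sum_{p\in I}l_p\kappa^{M-p}/(M-p)!$. As $\kappa\ne0$, we obtain
\[
 \sum_{p\in I}l_p\,\kappa^{-p}M^{\underline p}=0
\]
for infinitely many $M$. But the left side is a nonzero polynomial in $M$.
\end{proof}

Recall that $\rho(\Omega,\Op)$ is the least number of homogeneous elements
$A_i$ such that every $\Omega^n$, $n\in\NN$, is a linear combination of the
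operators $x^cA_i\Op^k$. It can now be found for every pair of words.

\begin{theorem}\label{thm:rank}
Let $\Omega,\Op$ be any words.
\begin{itemize}
\item[\rm(i)] If $e=f=0$, then $\rho(\Omega,\Op)=[\CC(P,Q):\CC(Q)]$.
\item[\rm(ii)] If $et=fs\ne0$ and {\rm(\ref{eq:intertwine})} has a nonzero
polynomial solution, of degree $d$, then
$\rho(\Omega,\Op)=\min\{t,(d+1)t/g\}$.
\item[\rm(iii)] In all other cases, $\rho(\Omega,\Op)=t$.
\end{itemize}
\end{theorem}
\begin{proof}
Right multiplication by $\Op$ acts on symbols by $TY(z)=Q(z)Y(z+f)$. The
operator $T$ raises degrees by exactly $t$. So any $\CC[T]$-submodule of
$\CC[z]$ is free, and its rank is the number of residue classes modulo $t$
that contain the degree of one of its nonzero elements. (A basis is obtained
by choosing an element of least degree in each such class.)

Let $\mathcal M$ be the submodule generated by all the $P_n$. It is the span
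of the symbols of all $\Omega^n\Op^k$. By definition, $\rho$ is the least
number of generators of a submodule containing $\mathcal M$. Such a submodule
has rank at least that of $\mathcal M$, and $\mathcal M$ is itself free. Hence
$\rho=\operatorname{rank}\mathcal M\le t$.

If $e=f=0$, then $T$ is multiplication by $Q$ and $\mathcal M=\CC[P,Q]$, which
gives (i). If $et\ne fs$, then $\rho=t$ by Theorem~\ref{thm:twosided}, the
case $t=1$ being trivial.

Suppose $et=fs\ne0$, and let $R$ be the series of Lemma~\ref{lem:R}. For
$0\le j\le K$, the symbol of $\Xi^{K-j}{\Xi'}^j$ is
\[
 U_{K-j}(z+j\varepsilon)V_j(z)=U_K(z)\frac{V_j(z)}{U_j(z)}
 =U_K(z)\frac{R(z+j\varepsilon)}{R(z)} .
\]
These $K+1$ symbols therefore have the same span as the polynomials
\begin{equation}\label{eq:differences}
 U_K\,(\Delta_\varepsilon^mR)/R,\qquad0\le m\le K.
\end{equation}

First suppose $R$ is not a polynomial. Let $cz^\delta$ be its first nonzero
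term with $\delta\notin\NN$. The earlier terms form a polynomial, which is
annihilated by $\Delta_\varepsilon^m$ for all $m\ge m_0$, say. For these $m$,
the leading term of $\Delta_\varepsilon^mR$ is
$c\,\varepsilon^m\delta^{\underline m}z^{\delta-m}\ne0$. So
(\ref{eq:differences}) has degree $\ell K+\delta-\gamma-m$. Taking
$K=m_0+t-1$ gives elements of $\mathcal M$ of $t$ consecutive degrees. Thus
$\rho=t$, which completes (iii).

Now suppose $R$ is a polynomial of degree $d$. Then (\ref{eq:differences}) has
degree $\ell K-m$ if $m\le d$, and vanishes otherwise. Let $\mathcal M_N$ be
the span of the symbols of the $\Omega^n\Op^k$ with $sn+tk=N$. Then
$\mathcal M=\sum_N\mathcal M_N$, where $N$ runs over multiples of $g$. If
$\mathcal M_N\ne0$, the operators in question are
\[
 \Omega^{n_0}\,\Xi^{K-j}{\Xi'}^j\,\Op^{k_0},\qquad0\le j\le K,
\]
where $n_0<t/g$, $k_0<s/g$ and $K$ are determined by $N$, and $K\to\infty$
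with $N$. The middle factors all have excess $K\varepsilon$. So the outer
factors act on their symbols by a single linear map, which raises degrees by
$N-\ell K$. Hence the degrees of the nonzero elements of $\mathcal M_N$ are
exactly
\[
 N,\ N-1,\ \dots,\ N-\min(d,K).
\]
If $d+1\ge g$, every residue class occurs, and $\rho=t$. If $d+1<g$, these
sets of degrees are disjoint for different $N$, so leading terms cannot cancel
in the sum $\sum_N\mathcal M_N$. The classes modulo $t$ that occur are then
those congruent to $0,-1,\dots,-d$ modulo $g$. There are $(d+1)t/g$ of them.
\end{proof}

If $et\ne fs$, eq.~(\ref{eq:intertwine}) has no nonzero solution, since its
two sides have different excesses. So (ii) and (iii) combine into
(\ref{eq:introrho}). As an example, let $\Omega=(\adag^2a)^t$ and
$\Op=(a\adag^2)^t$. Then $R=z(z+1)$ and $\rho=\min(t,3)$. If the words are
interchanged, $R=1/(z(z+1))$ and $\rho=t$.

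\smallskip
For the original form (\ref{eq:pure}), two exponents already force the words
to commute.

\begin{theorem}\label{thm:rigid}
Let $t\ge2$. If an expansion {\rm(\ref{eq:pure})} exists for two different
positive integers $n$, then $e=f=0$ or $\Omega^{t/g}=\Op^{s/g}$. In either
case $\Omega$ and $\Op$ commute.
\end{theorem}
\begin{proof}
Suppose $P_n$ lies in the span of the $Q_k$. Comparing degrees gives $n=it/g$
for an integer $i\ge1$. Thus $P_n=U_i$, and the top term of the expansion is
$Q_{is/g}=V_i$. Dividing by this term, and putting $w=z+i\varepsilon'$, gives
\begin{equation}\label{eq:ratio}
 \frac{U_i(z)}{V_i(z)}=1+\sum_{m\ge1}c_mJ_m(w),\qquad
 J_m(w)=\prod_{j=1}^m\frac1{Q(w-jf)} .
\end{equation}
Here $J_m(w)=w^{-tm}(1+\eta_mw^{-1}+\cdots)$, with $\eta_m$ independent of
$i$. Since $t\ge2$, the right side of (\ref{eq:ratio}) is $1+O(z^{-2})$. So
$\pi_1(U_i)=\pi_1(V_i)$, that is,
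\[
 \pi_1(U)-\pi_1(V)+\tfrac12\ell(\varepsilon-\varepsilon')(i-1)=0 .
\]
As this holds for two values of $i$, we have $\varepsilon=\varepsilon'$ and
$\pi_1(U)=\pi_1(V)$. If $\varepsilon=0$, then $e=f=0$, and both words lie in
the commutative algebra $\CC[\theta]$.

Let $\varepsilon\ne0$. Lemma~\ref{lem:R} applies, with $\gamma=0$. Suppose
$R\ne1$, and write $\log R=hz^{-p}+h'z^{-p-1}+\cdots$ with $p\ge1$ and
$h\ne0$. With $y=i\varepsilon\ne0$, the left side of (\ref{eq:ratio}) is
\[
 \frac{R(w-y)}{R(w)}=1+phy\,w^{-p-1}
 \Bigl[1+(p+1)\Bigl(\frac y2+\frac{h'}{ph}\Bigr)w^{-1}+O(w^{-2})\Bigr].
\]
The least $m$ with $c_m\ne0$ therefore satisfies $tm=p+1$, and does not depend
on $i$. The later terms of (\ref{eq:ratio}) are $O(w^{-tm-2})$, because
$t\ge2$. It follows that
\[
 (p+1)\Bigl(\frac{i\varepsilon}2+\frac{h'}{ph}\Bigr)=\eta_m .
\]
This cannot hold for two values of $i$. Hence $R=1$ and $\Xi=\Xi'$.

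Both $\Omega\Op$ and $\Op\Omega$ now commute with $\Xi$, so the symbol $Y$ of
either one satisfies $Y(z+\varepsilon)U(z)=U(z+e+f)Y(z)$. The ratio of these
two monic symbols is a rational function of period $\varepsilon$, and so
equals~$1$.
\end{proof}

\begin{remark}
One exponent is not enough. For instance,
$a\adag^4a=\adag^2a^2\adag^2-2\adag^2$, but by the theorem no higher power of
$a\adag^4a$ has an expansion (\ref{eq:pure}) with $\Op=\adag^2a^2\adag^2$. The
exceptional exponent can be any $n\ge1$, as is seen by taking $s\ge2$ and
$\Op=\adag\Omega^n$.
\end{remark}

\begin{corollary}\label{cor:pure}
For any words $\Omega,\Op$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] An expansion {\rm(\ref{eq:pure})} exists for all $n$.
\item[\rm(ii)] It exists for $n=1$ and $n=2$.
\item[\rm(iii)] Either $t=1$, or $\Omega$ is a polynomial in $\Op$.
\end{itemize}
\end{corollary}
\begin{proof}
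Assume (ii) and $t\ge2$. The case $n=1$ gives $t\mid s$. By
Theorem~\ref{thm:rigid}, either $\Omega=\Op^{s/t}$, or $e=f=0$ and the case
$n=1$ itself says that $\Omega\in\CC[\Op]$. So (ii) implies (iii). If $t=1$,
then (i) is (\ref{eq:mainS}). If $\Omega\in\CC[\Op]$, then every $\Omega^n$
lies in $\CC[\Op]$, which again gives (i). Clearly (i) implies (ii).
\end{proof}

\section{Eulerian-number formulas}\label{sec:Eformulas}

For equally spaced twists, the numbers $C_k$ of (\ref{eq:Cdef}) have a simple
generating polynomial. Fix $N\in\NN$ and $z_0,h\in\CC$ with $h\ne0$. For
$\deg Y\le N$, define the generalized Eulerian polynomial
\[
 \mathcal E_Y(v)=(1-v)^{N+1}\sum_{j\ge0}Y(z_0+jh)\,v^j .
\]
Expanding $Y(z_0+jh)$ in the $\binom jl$, $0\le l\le N$, shows that
$\mathcal E_Y$ is a polynomial of degree at most $N$, and that
$\mathcal E_Y(1)=N!\,h^N[z^N]Y$.

\begin{theorem}\label{thm:quotient}
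Let $Z$ be monic of degree $N$, and let $q_k=-kh$. Then
$\sum_{k=0}^NC_k(Y,Z)v^k$ is the Taylor polynomial of order $N$ of
$\mathcal E_Y/\mathcal E_Z$ at $v=1$. That is,
\begin{equation}\label{eq:quotient}
 C_k(Y,Z)=(-1)^k\sum_{j=k}^N\binom jk\,[w^j]\,
 \frac{\mathcal E_Y(1-w)}{\mathcal E_Z(1-w)} .
\end{equation}
\end{theorem}
\begin{proof}
Replacing $Z(z)$ by $Z(z-h)$ changes $\mathcal E_Z$ to
$v\,\mathcal E_Z+Z(z_0-h)(1-v)^{N+1}$. So (\ref{eq:Cdef}) implies
\[
 \mathcal E_Y\equiv\mathcal E_Z\sum_{k=0}^NC_kv^k\pmod{(1-v)^{N+1}}.
\]
As $\mathcal E_Z(1)\ne0$, one may divide by $\mathcal E_Z$.
\end{proof}

In the single-annihilator case the denominator is constant. Let $s=t=1$,
$f\ne0$, $Y=P_n$ and $Z=Q_n$, and take $h=f$ and $z_0=f-\beta_1$. Then
$Z(z_0+jh)=f^n(j+1)^{\overline n}$, so $\mathcal E_Z=n!\,f^n$. Hence
$n!\,f^nC_k=[v^k]\mathcal E_Y$, which is the generalized Eulerian number
$E_{n,k}(-e,f;\alpha_1-\beta_1+f)$ of \cite{Maier}.

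\section{Ordering identities (generalized Eulerian kind)}\label{sec:Eids}

In the following theorem, the two words may be raised to different powers.

\begin{theorem}\label{thm:euler}
Let $\Omega,\Op$ be any words, let $n,m\ge1$, and put $N=tm$. Then $\Omega^n$
is a linear combination of twistings $x^c\Op^mx^q$ if and only if $sn\le N$.
In that case, for any distinct $q_0,\dots,q_N\in\CC$,
\begin{equation}\label{eq:mainE}
 x^{-en}\Omega^n=\sum_{k=0}^NC_k(P_n,Q_m)\;x^{-fm-q_k}\,\Op^m\,x^{q_k}.
\end{equation}
The coefficients are unique, and are given by {\rm(\ref{eq:Cform})}, or by
{\rm(\ref{eq:quotient})} if $q_k=-kh$. For boson words, taking $q_k=k$ and
$E=\max(en,fm+N)$ gives the identity
\begin{equation}\label{eq:bosonE}
 \adag^{(E-en)}\,\Omega^n
 =\sum_{k=0}^NC_k(P_n,Q_m)\;\adag^{(E-fm-k)}\,\Op^m\,\adag^k
\end{equation}
in $W_\CC$, with rational coefficients.
\end{theorem}
\begin{proof}
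The twisting $x^c\Op^mx^q$ has symbol $Q_m(z+q)$, of degree $N$. So $sn\le N$
is necessary. When it holds, (\ref{eq:mainE}) is (\ref{eq:Cdef}) with
$z=\theta$. Left multiplication by $x^E$ gives (\ref{eq:bosonE}), and
rationality follows from (\ref{eq:Cform}).
\end{proof}

When $s=t=1$, $m=n$, $f\ne0$ and $q_k=-kf$, eq.~(\ref{eq:mainE}) is the second
identity of \cite[Theorem 8.1]{Maier}. The other three follow by reversing the
summation and by Remark~\ref{rem:bar}. Those identities carry a factor $f^n$
on the left, so they give no expansion when $f=0$; Theorem~\ref{thm:euler}
covers that case too. Example (\ref{eq:sampleE}) is the case $n=m=1$,
$P=z(z-1)$, $Q=z^2$ of (\ref{eq:bosonE}).

The number of terms is sharp for every boson word $\Op$ and every $n$, in the
following sense. Parts (ii) and (iii) transfer known facts on real binary
forms \cite{Reznick} to twistings.

\begin{theorem}\label{thm:eulersharp}
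Fix a boson word $\Op$ of order $t$ and an integer $n\ge1$. Consider
expansions of $\Omega^n$ in twistings of $\Op^n$, where $\Omega$ is a boson
word of order $s$, with $1\le s\le t$.
\begin{itemize}
\item[\rm(i)] A set of twists serves for all such $\Omega$ if and only if it
has at least $tn+1$ elements.
\item[\rm(ii)] For each such $\Omega$, some set of $tn$ rational twists
serves.
\item[\rm(iii)] For some such $\Omega$, of order $t$, no set of fewer than
$tn$ real twists serves.
\end{itemize}
\end{theorem}
\begin{proof}
Put $N=tn$ and $Z=Q_n$.

(i) Sufficiency is Theorem~\ref{thm:euler}. The words
$\adag^{(N-j)}a^t\adag^j$, $0\le j\le N$, have a common excess. The symbols of
their $n$th powers are $N+1$ distinct translates of one polynomial of degree
$N$. These are linearly independent by Lemma~\ref{lem:translates}, so at least
$N+1$ twists are needed.

(ii) Take $Y=P_n$ in Proposition~\ref{prop:C}. The coefficient $C_0$ vanishes
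if
\[
 \Phi(q_1,\dots,q_N):=\mu\Bigl(\prod_{l=1}^N(q-q_l)\Bigr)=0 .
\]
The polynomial $\Phi$ has rational coefficients, is symmetric, and is affine
in each variable. It is not constant, because $\mu(q^{N-sn})\ne0$. Write
$\Phi=\Phi_0+q_N\Phi_1$, where $\Phi_0,\Phi_1$ are free of $q_N$ and
$\Phi_1\ne0$. For $l<N$, the polynomial $\Phi_0+q_l\Phi_1$ is nonzero.
Otherwise $\Phi=(q_N-q_l)\Phi_1$ with $\Phi_1$ free of $q_l$, contrary to
symmetry. Choose distinct rationals $q_1,\dots,q_{N-1}$ at which $\Phi_1$ and
all the $\Phi_0+q_l\Phi_1$ are nonzero. Then $q_N=-\Phi_0/\Phi_1$ differs from
each of them, and $\Phi$ vanishes.

(iii) Let $\Omega=(\adag^{(h+1)}a)^t$ with $h$ a positive integer, so that
$P_n=\prod_{j=0}^{N-1}(z+jh)$. Put $F_h=\phi_Z(\partial)^{-1}P_n$, a real
monic polynomial of degree $N$. As $h\to\infty$,
\[
 h^{-N}F_h(hz)=\phi_Z(\partial/h)^{-1}z^{\overline N}
 \longrightarrow z^{\overline N}.
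\]
So $F_h$ has $N$ distinct real zeros when $h$ is large. Suppose
$P_n=\sum_{k=1}^rc_kZ(z+q_k)$ with distinct real $q_k$. Taking real parts, we
may assume that the $c_k$ are real. Applying $\phi_Z(\partial)^{-1}$ gives
$F_h=\sum_{k=1}^rc_k(z+q_k)^N$. By Sylvester's rule of signs
\cite[Theorem 3.1]{Reznick}, a nonzero real combination of $r$ such powers has
at most $r$ distinct real zeros. Hence $r\ge N$.
\end{proof}

Two finer counts are not determined here. One is the least number of
two-sided families $A_i\Op^kB_i$ when $et=fs$, a case in which
Theorem~\ref{thm:rank} settles only the one-sided problem. The other is the
least number of twistings for an individual pair of words, of which
Theorem~\ref{thm:eulersharp} gives the worst case over real twists.

\end{document}
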